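\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[An optimal Bennett inequality for chaoses]{An optimal Bennett inequality for bounded chaoses and two-sided moment estimates for Poisson chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, He, Wang and Zhu proved a moment bound for chaoses in bounded sparse variables in which the largest-coefficient term gains a Bennett-type logarithmic factor. We prove a bound in which every slice term gains one logarithm for each fixed index. Up to constants it is never larger than theirs, and for the $r$-th moment in order $d\ge2$ it can be smaller by a factor $r^{d/2}/\log^d r$. It is the best possible bound in terms of slice and partition norms whenever the corresponding terms are within a factor $e^{\sqrt r}$ of one another. It follows from new estimates for Poisson chaoses. These are two-sided in every order when all intensities are at least $e^{-\sqrt r}$, and two-sided without any restriction in order two.
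\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Fix an order $d\ge1$ and a real $r\ge2$. Constants in $\lesssim$ and $\asymp$ depend only on $d$. Put $\ell(x)=1+\log x$, and let $q'$ be the exponent conjugate to $q$.

Each \emph{mode} $s\in[d]$ has a finite index set with positive \emph{weights} $p_s(i)$. We regard $p_s$ as a measure and put $p_B=\bigotimes_{s\in B}p_s$. We write $\|\cdot\|_q$ for the $L_q$ norm of a random variable and $|f|_{q,\nu}$ for the $L_q(\nu)$ norm of a function. We omit $\nu$ when it is the product of the $p_s$ over the variables of $f$.

Let $A=(a_i)$ be a nonzero real $d$-tensor, with multilinear form
\[
A(v_1,\dots,v_d)=\sum_i a_i\,v_1(i_1)\cdots v_d(i_d).
\]
Let $A_{i_I}$ be the slice obtained by fixing the indices in $I\subseteq[d]$. For a partition $\J$ of $I^c$, the weighted slice norm and its moment scale are
\[
S_{I,\J}=\max_{i_I}\ \sup_{|f_B|_2\le1}\Big|\int a_i\prod_{B\in\J}f_B(i_B)\,dp_{I^c}\Big|,
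\qquad T_{I,\J}=r^{|I|+|\J|/2}S_{I,\J}.
\]
These numbers are positive, and $S_{I,\J}$ does not decrease when $\J$ is coarsened. We write $T_{[d]}=T_{[d],\emptyset}=r^d\max|a_i|$. We study $A(X)=A(X_1,\dots,X_d)$, where all the variables $X_s(i)$ are independent and
\begin{equation}\label{ass}
\E X_s(i)=0,\qquad |X_s(i)|\le1,\qquad \E X_s(i)^2\le p_s(i)\le1 .
\end{equation}

\subsection{Previous results}
The Bernstein-type bound $\|A(X)\|_r\lesssim\max T_{I,\J}$ follows from the inequalities for $U$-statistics of Gin\'e, Lata{\l}a and Zinn \cite{GLZ} for $d=2$ and of Adamczak \cite{Ad} for all $d$. Dai and Wang \cite{DW} treat unbounded sparse inputs. Logarithmic gains were obtained for nonnegative quadratic forms in \cite{HWZ}, and for a class of Poisson $U$-statistics in \cite{BG}. The best general bound under \eqref{ass} known to us is that of Dai, He, Wang and Zhu \cite[Theorem 1.1]{DHWZ}:
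\begin{equation}\label{old}
\|A(X)\|_r\lesssim\max_{I\ne[d],\,\J}T_{I,\J}+\frac{T_{[d]}}{\ell(\lambda)^d},
\qquad
\lambda=1\vee\min_{I\ne[d],\,\J}\Big(\frac{T_{[d]}}{T_{I,\J}}\Big)^{2/|I^c|}.
\end{equation}
It improves one term, and only when that term exceeds all the others.

Two-sided estimates are known for Gaussian chaoses, by Lata{\l}a \cite{L06}. Completing work of Adamczak and Lata{\l}a \cite{AL}, Meller \cite{M} recently proved them in every order for symmetric variables with $\|X\|_{2q}\le K\|X\|_q$ for all $q\ge1$. His constants depend on $K$, which is unbounded for sparse variables. Adamczak and Kutek \cite[Section 2.2]{AK} proved the Bernstein-type bound for multiple Poisson integrals and stated two-sided estimates as an open question.

\subsection{The Bennett inequality}
Given $(I,\J)$ and $K\subseteq I$, free the indices in $K$ and make each a singleton block:
\[
T^K_{I,\J}=T_{I\setminus K,\ \J\cup\{\{s\}:s\in K\}} .
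\]
Define $S^K_{I,\J}$ in the same way. For an ordering $s_1,\dots,s_{|I|}$ of $I$, put
\[
\rho_j=\max_{K\subseteq\{s_1,\dots,s_j\}}\frac{T_{I,\J}}{T^K_{I,\J}}\ \ge1 .
\]
With $\Lambda=\sqrt r\vee\ell(\lambda)$, define
\begin{equation}\label{psi}
\Psi_r(A)=\max_{I,\J}\ \max_{\text{orderings of }I}\
\frac{T_{I,\J}}{\prod_{j=1}^{|I|}\min\{\ell(\rho_j),\Lambda\}} .
\end{equation}

\begin{theorem}\label{thmA}
\textup{(a)} Under \eqref{ass}, $\|A(X)\|_r\lesssim\Psi_r(A)$. Moreover, $\Psi_r(A)$ is at most a constant times the right side of \eqref{old}.

\textup{(b)} Suppose that $\log\rho_j\le\min\{\Lambda,r\}$ for all $j$ in some term attaining the maximum in \eqref{psi}. Then there are a tensor $\tilde A$, weights, and variables $\tilde X$ satisfying \eqref{ass} such that
\[
S_{I,\J}(\tilde A)\le S_{I,\J}(A)\quad\text{for all }I,\J,
\qquad \|\tilde A(\tilde X)\|_r\gtrsim\Psi_r(A).
\]
\end{theorem}

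The hypothesis of (b) holds whenever the $T_{I,\J}$ are within a factor $e^{\sqrt r}$ of one another. In that range, no bound that is monotone in the norms $S_{I,\J}$ can improve (a) by more than a constant. Markov's inequality turns (a) into $\mathbb P(|A(X)|\ge C_d\Psi_r(A))\le e^{-r}$.

For example, take a symmetric matrix with the same weights in both modes. Let $F,O,R$ be its weighted Frobenius, operator and maximal row norms, and let $m=\max|a_{ij}|$. With $\ell_r(x)=\min\{\ell(1\vee x),\Lambda\}$, part (a) reads
\[
\|A(X)\|_r\lesssim\sqrt r\,F+rO+\frac{r^{3/2}R}{\ell_r(\sqrt r\,R/O)}
+\frac{r^2m}{\ell_r(\sqrt r\,m/R)\;\ell_r\big((\sqrt r\,m/R)\vee(rm/O)\big)} .
\]
The row term now gains a logarithm, and the ratios no longer involve $F$. By decoupling \cite{dM}, the same bound holds for quadratic forms with zero diagonal.

The improvement can be polynomial in $r$. For $d\ge2$, take the identity tensor of side $n=\lceil e^{\sqrt r}\rceil$ with all weights $p=n^{-1/d}$. Then $S_{\emptyset,\{[d]\}}=1$, and every other $S_{I,\J}$ equals $p^{|I^c|/2}$. Thus $\lambda\le r^2$, and the right side of \eqref{old} is $\gtrsim r^d/\log^dr$. In contrast, $\Psi_r(A)\asymp r^{d/2}$.

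\subsection{Poisson chaoses}
As for Bennett's inequality, the extremal variables are Poisson (Lemma~\ref{extremal}). Allow arbitrary positive weights, and let $\Pi_s(i)=N_s^+(i)-N_s^-(i)$, where the $N^\pm_s(i)$ are independent Poisson variables with mean $p_s(i)/2$. Put
\[
\omega_r(q)=\frac{r^{1-1/q}}{q},\qquad
\M_r(A)=\sup\ r^{|\J|/2}\prod_{s\in I}\omega_r(q_s)\,
\Big|\int a_i\prod_{s\in I}f_s(i_s)\prod_{B\in\J}f_B(i_B)\,dp_{[d]}\Big| .
\]
The supremum is over $I\subseteq[d]$, partitions $\J$ of $I^c$, exponents $q_s\in[2,r]$, and functions with $|f_s|_{q_s'}\le1$ and $|f_B|_2\le1$. The terms with $I=\emptyset$ form Lata{\l}a's Gaussian formula. For a scalar, $\M_r$ is the absolute value.

\begin{theorem}\label{thmB}
For all weights,
\[
\M_r(A)\lesssim\|A(\Pi)\|_r\lesssim\max_{U\subseteq[d]}\ r^{|U|/2}\max_{i_U}\M_r(A_{i_U}).
\]
If all weights are at least $e^{-\sqrt r}$, then $\|A(\Pi)\|_r\asymp\M_r(A)$.
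\end{theorem}

In order two we find the missing terms. For a matrix $b$ and $\alpha,\beta\ge1$, let
\[
\|b\|_{\alpha,\beta}=\sup\Big\{\iint b(x,y)f(x)g(y)\,dp_1dp_2:\ |f|_{\alpha'}\le1,\ |g|_{\beta'}\le1\Big\}.
\]

\begin{theorem}\label{thmC}
Let $d=2$, and let $|A|^u$ be the matrix $(|a_{xy}|^u)$. For all weights,
\[
\|A(\Pi)\|_r\asymp
\sup_{v,q\in[2,r]}\omega_r(v)\omega_r(q)\|A\|_{v,q}
+\sup_{\substack{2\le u\le\min(v,q)\\ vq\le ru}}
\frac{r^{1-1/v-1/q}}{u}\Big(\frac r{vq}\Big)^{1/u}\big\||A|^u\big\|_{v/u,\,q/u}^{1/u}.
\]
\end{theorem}

Consider a symmetric step kernel that vanishes on diagonal cells. By decoupling \cite{dM} and symmetrization, the moments of its multiple Poisson integral are comparable to those of the corresponding $A(\Pi)$. For such kernels, Theorem~\ref{thmC} therefore answers the question of \cite{AK} in order two. Theorem~\ref{thmB} answers it in every order when the cells have measure at least $e^{-\sqrt r}$.

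Section~\ref{sec:thr} shows that the threshold $\sqrt r$ cannot be raised in Theorem~\ref{thmA} or Theorem~\ref{thmB}. We do not obtain two-sided estimates for $d\ge3$ with arbitrarily small weights, and we do not claim that $\Psi_r$ is optimal outside the range in Theorem~\ref{thmA}(b).

\subsection{Method}
Aden-Ali \cite{AA} proved Lata{\l}a's theorem by a PAC-Bayesian argument, in which each test vector is the mean of a shifted Gaussian vector. Meller \cite{M} also uses this idea. Gaussian shifts are too expensive for the test vectors of a sparse variable. We instead condition a Poisson process to have $k$ points in a given set. The main estimate, Lemma~\ref{noise}, shows that the fluctuations of these points cost a factor $\sqrt r$ per fixed index, where the Bernstein-type bound pays $r$.

\section{Linear forms}

In this section there is one mode, with weights $p$ and Poisson vector $\Pi=N^+-N^-$. Let $G$ have independent $N(0,p(i))$ coordinates. We write $\ip bv=\sum_i b(i)v(i)$ and $fp=(f(i)p(i))_i$. Recall that $\|\ip bG\|_r\asymp\sqrt r\,|b|_2$.

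\subsection{Basic estimates}
Lata{\l}a \cite[Corollary 2]{L97} proved that for i.i.d.\ symmetric $\xi_j$ and every $r\ge2$,
\begin{equation}\label{lat}
\|\xi_1+\dots+\xi_k\|_r\asymp\sup_{\max(2,r/k)\le q\le r}\omega_r(q)\,k^{1/q}\|\xi_1\|_q .
\end{equation}
Let $\xi_1$ equal $\pm b(i)$ with probability $p(i)/2k$ each, and $0$ otherwise. Letting $k\to\infty$ gives
\begin{equation}\label{poi}
\|\ip b\Pi\|_r\asymp\sup_{2\le q\le r}\omega_r(q)|b|_q .
\end{equation}
For any measure $\nu$, the quantity $r^{1-1/q}|f|_{q,\nu}$ is log-convex in $1/q$. Hence
\begin{equation}\label{int}
r^{1-1/q}|f|_{q,\nu}\le\sqrt r\,|f|_{2,\nu}+r|f|_{r,\nu}\qquad(2\le q\le r).
\end{equation}
For the same reason, the supremum of $\omega_r(q)|f|_{q,\nu}$ over a subinterval of $[2,r]$ is attained, up to a factor $3/2$, at an endpoint or an integer. This \emph{grid} has at most $r+1$ points. So such a supremum commutes, up to a constant, with an outer $L_r$ norm. For a random function $f$ we also have
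\begin{equation}\label{exch}
\Big\|\sup_{2\le q\le r}\omega_r(q)|f|_q\Big\|_2\lesssim\sup_{2\le q\le r}\omega_r(q)\big\|\,|f|_q\big\|_q .
\end{equation}
Indeed, normalize the right side to be $1$ and put $V_q=\omega_r(q)|f|_q$. Then $\E V_q^q\le1$, and on the grid $\max_qV_q^2\le4+\sum_q2^{2-q}V_q^q$.

For random or deterministic vectors, write $V\preceq V'$ if $\|\ip bV\|_r\lesssim\|\ip b{V'}\|_r$ for all $b$. By Fubini's theorem, the $L_r$ norm of a multilinear form in independent vectors, one of which is $V$, is then at most a constant times the same norm with $V'$ in place of $V$. This remains true if the $L_r$ norm is also taken over some indices. We call this standard fact \emph{domination}. We have
\begin{equation}\label{dom}
\omega_r(q)fp\preceq\Pi\quad(|f|_{q'}\le1,\ 2\le q\le r),\qquad
\sqrt r\,fp\preceq G\preceq\Pi\quad(|f|_2\le1).
\end{equation}

\subsection{Plantings}
A \emph{planting} is a random vector $\theta$ of one of the following two types. We write $t=\E\theta$ for its \emph{mean} and $\eta=\theta-t$ for its \emph{noise}. Below, $2\le q\le r$.

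\smallskip
\emph{Type G.} For $|f|_2=1$, condition $G$ on $\{\sqrt r\le\ip fG\le\sqrt r+1\}$. This event has probability at least $e^{-3r}$. Since $G-\ip fG fp$ is independent of $\ip fG$, we have $t=cfp$ with $\sqrt r\le c\le\sqrt r+1$, and
\begin{equation}\label{nG}
\|\ip b\eta\|_q\lesssim\sqrt q\,|b|_2 .
\end{equation}

\emph{Type P.} Take an integer $1\le k\le r$, a set $E$ with
\[
ke^{-r/k}\le p(E)\le k,
\]
and signs $\epsilon(i)$, $i\in E$. Condition $\Pi$ on the event that $\sum_{i\in E}N^{\epsilon(i)}(i)=k$ and $\sum_{i\in E}N^{-\epsilon(i)}(i)=0$. Its probability is $e^{-p(E)}(p(E)/2)^k/k!\ge e^{-3r}$. With $\pi=p|_E/p(E)$, the conditioned vector is
\[
\theta=\Pi1_{E^c}+\sum_{j=1}^k\epsilon(x_j)e_{x_j},
\]
where the $x_j$ are i.i.d.\ with law $\pi$, independent of $\Pi1_{E^c}$. Thus $t=k\epsilon\pi$. Also $\eta=\eta'+\eta''$, where $\eta'=\Pi1_{E^c}$ and $\eta''$ is the centered sum. By \eqref{poi}, and by symmetrization and \eqref{lat},
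\begin{equation}\label{nP}
\|\ip b{\eta'}\|_q\lesssim\sup_{2\le u\le q}\omega_q(u)|b|_{u,p},\qquad
\|\ip b{\eta''}\|_q\lesssim\sup_{\max(2,q/k)\le u\le q}\omega_q(u)|b|_{u,k\pi}.
\end{equation}
Symmetrization and the inequalities of Khintchine and Minkowski also give
\begin{equation}\label{khin}
\|\ip b{\eta''}\|_q\lesssim\sqrt{qk}\,|b|_{q,\pi}.
\end{equation}
Put $q_0=\max(2,r/k)$. Since $k\pi\le e^{r/k}p$ and $k\le2r/q_0$,
\begin{gather}
|b|_{q,\pi}\le|b|_{r,k\pi}\le e|b|_r,\label{pi1}\\
|\ip bt|\le k|b|_{2,\pi}\le k^{1-1/q_0}|b|_{q_0,k\pi}\lesssim\omega_r(q_0)|b|_{q_0}\lesssim\|\ip b\Pi\|_r .\label{pi2}
\end{gather}
In particular $t=\omega_r(q_0)fp$ with $|f|_{q_0'}\lesssim1$.

\smallskip
The plantings \emph{for $G$} are those of type G. The plantings \emph{for $\Pi$} are those of both types. A planting for $Y\in\{G,\Pi\}$ satisfies $t\preceq\theta\preceq Y$, because conditioning on an event of probability at least $e^{-3r}$ multiplies $L_r$ norms by at most $e^3$.

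\begin{lemma}\label{lin}
We have $\|\ip b\Pi\|_r\lesssim\sup_t|\ip bt|+|b|_r$, where $t$ runs over the means of plantings for $\Pi$. The same holds for $G$, without the term $|b|_r$.
\end{lemma}

\begin{proof}
The Gaussian case is clear. For $\Pi$, suppose the right side is at most $1$. Type G plantings give $|b|_2^2\le1/r$. For an integer $1\le k\le r$ let $E_k=\{|b|>1/k\}$, so that $p(E_k)\le k^2/r\le k$. We must have $p(E_k)<ke^{-r/k}$, since otherwise planting $k$ points in $E_k$ with the signs of $b$ would give $\ip bt>1$.

Let $k_0$ be the largest power of two not exceeding $r$. For $2\le q\le r$,
\[
|b|_q^q\le\int_{E_1}|b|^q\,dp+\sum_{k=2,4,8,\dots,k_0}(2/k)^q\,ke^{-r/k}+\frac{k_0^{2-q}}r .
\]
By H\"older's inequality, the first term is at most $p(E_1)^{1-q/r}\le e^{q-r}\le(q/r)^q$. Since $(r/k)^qe^{-r/k}\le q^q$, the sum is at most $2r(2q/r)^q$. The last term is at most $r(2/r)^q$. Hence $\omega_r(q)|b|_q\lesssim1$, and \eqref{poi} finishes the proof.
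\end{proof}

The next lemma is an $L_r$ form of the PAC-Bayesian inequality.

\begin{lemma}\label{pac}
Let $\xi,\zeta$ be independent, let $\Phi(\xi,\zeta)\in L_r$, and put $\sigma(\xi)=(\E_\zeta|\Phi|^r)^{1/r}$. Let $\Omega$ run over a family of events determined by $\xi$, each of probability at least $e^{-cr}$. Then
\[
\Big\|\sup_\Omega\big|\E_\xi[\Phi\mid\Omega]\big|\Big\|_r\le e^c\sup_\Omega\E[\sigma^2\mid\Omega]^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $V=\Phi/\sigma$, with $V=0$ where $\sigma=0$. Then $\E|V|^r\le1$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\big|\E_\xi[\Phi\mid\Omega]\big|\le\E[\sigma^2\mid\Omega]^{1/2}\,\E_\xi[|V|^r\mid\Omega]^{1/r}
\le e^c\,\E[\sigma^2\mid\Omega]^{1/2}\,(\E_\xi|V|^r)^{1/r}.
\]
Take the supremum over $\Omega$, and then the $L_r$ norm in $\zeta$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

The induction needs both kinds of modes. Let $Y_1,\dots,Y_d$ be independent. For $s$ in a set $\mathcal P\subseteq[d]$ let $Y_s=\Pi_s$, and otherwise let $Y_s$ be the Gaussian vector with weights $p_s$. Put $[b]_s=\|\ip b{Y_s}\|_r$. For $\emptyset\ne U\subseteq\mathcal P$, define
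\[
D_U(A)=r^{|U|/2}\Big(\int\E|A_{i_U}(Y)|^r\,dp_U\Big)^{1/r},
\]
where the slice is evaluated at $(Y_s)_{s\notin U}$. Put $D_U(A)=0$ if $U\not\subseteq\mathcal P$.

\begin{lemma}\label{noise}
Let $d=2$, and let $\eta$ be the noise of a planting for $Y_1$. For every matrix $a$,
\[
\big\|[a(\eta,\cdot)]_2\big\|_2\lesssim\sqrt r\,|a|_2+D_{\{1\}}(a)+D_{\{2\}}(a)+D_{\{1,2\}}(a).
\]
\end{lemma}

\begin{proof}
Let $x,y$ be the indices of the two modes. When the relevant modes are Poisson,
\[
D_{\{1\}}=\sqrt r\,\big|[a(x,\cdot)]_2\big|_{r,p_1},\qquad
D_{\{2\}}=\sqrt r\,\big|[a(\cdot,y)]_1\big|_{r,p_2},\qquad D_{\{1,2\}}=r|a|_r .
\]
For type P, treat $\eta'$ and $\eta''$ separately, calling each of them $\eta$. Put
\begin{equation}\label{Hq}
H_q=\Big(\int\E|\ip{a(\cdot,y)}\eta|^q\,dp_2(y)\Big)^{1/q}.
\end{equation}
If $Y_2$ is Gaussian, it suffices to bound $\omega_r(2)H_2$. If $Y_2$ is Poisson, then by \eqref{poi} and \eqref{exch} it suffices to bound $\omega_r(q)H_q$ for each $q\in[2,r]$.

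Let $\nu=k\pi$ for $\eta''$, and $\nu=p_1$ otherwise. By \eqref{nG}, \eqref{nP}, and \eqref{int} with $q$ in place of $r$,
\[
\|\ip b\eta\|_q\lesssim\sqrt q\,|b|_{2,\nu}+q|b|_{q,\nu},
\]
and the last term is absent for type G. Put $\phi(y)=|a(\cdot,y)|_{2,\nu}$. Using \eqref{int} again,
\begin{align}
\omega_r(q)H_q&\lesssim q^{-1/2}r^{1-1/q}|\phi|_q+r^{1-1/q}|a|_{q,\nu\otimes p_2}\notag\\
&\lesssim\sqrt r\,|a|_{2,\nu\otimes p_2}+rq^{-1/2}|\phi|_r+r|a|_{r,\nu\otimes p_2}.\label{three}
\end{align}
For $q=2$ only the first term of \eqref{three} is needed. So the second term occurs only if $Y_2$ is Poisson, and the third only if both modes are Poisson.

Suppose $\nu=p_1$. Since $\sqrt r\,\phi(y)\lesssim[a(\cdot,y)]_1$, the three terms are at most constant multiples of $\sqrt r|a|_2$, $D_{\{2\}}$ and $D_{\{1,2\}}$.

Suppose $\nu=k\pi$, so that $Y_1$ is Poisson. By \eqref{pi1} and $k\le r$, the first term is
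\[
\lesssim\sqrt k\,\big|[a(x,\cdot)]_2\big|_{2,\pi}\lesssim D_{\{1\}},
\]
and the third is at most $eD_{\{1,2\}}$. By \eqref{pi2}, $\phi(y)\lesssim k^{-1/2}[a(\cdot,y)]_1$. The second term is therefore $\lesssim\sqrt{r/(qk)}\,D_{\{2\}}$. This settles the case $qk\ge r$. If $qk<r$, use \eqref{khin} and \eqref{pi1} instead:
\[
\omega_r(q)H_q\lesssim\sqrt r\,\omega_r(q)|a|_{q,\pi\otimes p_2}
\lesssim\sqrt r\,\big|[a(x,\cdot)]_2\big|_{q,\pi}\lesssim D_{\{1\}}.\qedhere
\]
\end{proof}

For $B\subseteq[d]$, let $G_B$ be an independent Gaussian array with weights $p_B$. For $|B|=2$, let $Z_B(A)$ be obtained from $A(Y)$ by replacing $\bigotimes_{s\in B}Y_s$ with $G_B$. This is a chaos of the same kind with $d-1$ modes. Put
\[
W_0(A)=\sup|A(t_1,\dots,t_d)|,
\]
where $t_s$ runs over the means of plantings for $Y_s$.

\begin{proposition}\label{rec}
$\displaystyle\|A(Y)\|_r\lesssim W_0(A)+\sum_{|B|=2}\|Z_B(A)\|_r+\sum_{U\ne\emptyset}D_U(A)$.
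\end{proposition}

\begin{proof}
For $d=1$ this follows from Lemma~\ref{lin}. For $d\ge2$, condition on $Y_d$ and apply the induction hypothesis to the $(d-1)$-tensor $A'=A(\cdot,\dots,\cdot,Y_d)$. Then take the $L_r$ norm in $Y_d$. By Fubini's theorem, the terms $Z_B$ and $D_U$ of $A'$ become the corresponding terms of $A$. It remains to bound $\|W_0(A')\|_r$.

At the cost of a factor $2^{d-1}$, fix the type of planting in each mode $s<d$. Let $V_1,\dots,V_{d-1}$ be independent Gaussian or Poisson vectors according to these types. Let $\xi$ consist of the underlying Gaussian variables and Poisson counts. Apply Lemma~\ref{pac} with $\zeta=Y_d$, with $\Phi=A(V_1,\dots,V_{d-1},Y_d)$, and with intersections of one planting event from each mode. We obtain
\[
\Big\|\sup|A(t_1,\dots,t_{d-1},Y_d)|\Big\|_r\lesssim\sup\big\|[A(\theta_1,\dots,\theta_{d-1},\cdot)]_d\big\|_2 ,
\]
where the $\theta_s=t_s+\eta_s$ are independent plantings. Now telescope:
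\[
A(\theta_1,\dots,\theta_{d-1},\cdot)=A(t_1,\dots,t_{d-1},\cdot)+\sum_{s<d}a^{(s)}(\eta_s,\cdot).
\]
Here $a^{(s)}=A(\theta_1,\dots,\theta_{s-1},\cdot,t_{s+1},\dots,t_{d-1},\cdot)$ is a random matrix in the modes $s$ and $d$, independent of $\eta_s$.

By Lemma~\ref{lin} and domination ($t_j\preceq Y_j$),
\[
[A(t_1,\dots,t_{d-1},\cdot)]_d\lesssim W_0(A)+D_{\{d\}}(A).
\]
For the other terms, apply Lemma~\ref{noise} conditionally on $a^{(s)}$, and use $\|\cdot\|_2\le\|\cdot\|_r$:
\[
\big\|[a^{(s)}(\eta_s,\cdot)]_d\big\|_2\lesssim\|\ip{a^{(s)}}{G_{\{s,d\}}}\|_r+\sum_{\emptyset\ne U\subseteq\{s,d\}}\|D_U(a^{(s)})\|_r .
\]
Each term on the right is an $L_r$ norm of a multilinear form. By domination we may replace every $\theta_j$ and $t_j$ with $Y_j$. The terms become $\|Z_{\{s,d\}}(A)\|_r$ and $D_U(A)$.
\end{proof}

Let $W(A)$ be the supremum of $|\ip A{\bigotimes_Bt_B}|$ over all partitions of the modes into blocks $B$ and over the following vectors. Each $t_B$ is the mean of a type G planting with weights $p_B$. If $B=\{s\}\subseteq\mathcal P$, it may also be the mean of a type P planting. For a scalar, $W$ is the absolute value. We claim that
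\begin{equation}\label{unroll}
\|A(Y)\|_r\lesssim\sum_{U\subseteq\mathcal P}r^{|U|/2}\,|W(A_{i_U})|_{r,p_U}.
\end{equation}
This follows from Proposition~\ref{rec} by induction on the number of modes. First, $W_0\le W$. Second, the induction hypothesis applies to $Z_B(A)$, and merging two modes into one Gaussian mode only restricts the suprema defining $W$ and the range of $U$. Third, the induction hypothesis applies to each slice in $D_U(A)$, and the two $L_r$ norms combine by Fubini's theorem.

We next replace the $L_r$ norms in \eqref{unroll} by maxima. Put $M=\max_Ur^{|U|/2}\max_{i_U}W(A_{i_U})$. The mean of every planting has the form $fp$ with $|f|_2\le e^r$, so $W(A_{i_U})\le e^{dr}|A_{i_U}|_2$. Also $|A|_2\le W(A)\le M$. Thus $w(i_U)=r^{|U|/2}W(A_{i_U})$ satisfies
\[
|w|_r^r\le M^{r-2}|w|_2^2\le r^de^{2dr}M^r .
\]
Taking $\mathcal P=[d]$, we conclude that
\begin{equation}\label{key}
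\|A(\Pi)\|_r\lesssim\max_{U\subseteq[d]}r^{|U|/2}\max_{i_U}W(A_{i_U}).
\end{equation}
By \eqref{pi2}, $W\lesssim\M_r$. This proves the upper bound in Theorem~\ref{thmB}.

For the lower bound, let $b$ be an array in the modes of $B$. Condition on all but one of the $\Pi_s$, $s\in B$. Then \eqref{poi} with $q=2$, followed by $\|\cdot\|_r\ge\|\cdot\|_2$, gives $\|\ip b{\bigotimes_{s\in B}\Pi_s}\|_r\gtrsim\sqrt r\,|b|_2$. Hence $\sqrt r f_Bp_B\preceq\bigotimes_{s\in B}\Pi_s$ whenever $|f_B|_2\le1$. Together with \eqref{dom} and domination, this gives $\M_r(A)\lesssim\|A(\Pi)\|_r$.

Finally, suppose all weights are at least $e^{-\sqrt r}$. Let $q=\max(2,\sqrt r)$ and $f=p_s(i)^{-1/q'}1_{\{i\}}$. Then $|f|_{q'}=1$ and $\omega_r(q)fp_s=ce_i$, where $c=\omega_r(q)p_s(i)^{1/q}\gtrsim\sqrt r$. Using these functions in the modes of $U$ shows that $r^{|U|/2}\M_r(A_{i_U})\lesssim\M_r(A)$. \qed

\section{Proof of Theorem \ref{thmA}}

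\begin{lemma}\label{extremal}
\textup{(i)} If \eqref{ass} holds and $r$ is an even integer, then $\|A(X)\|_r\le2^d\|A(\Pi)\|_r$.

\textup{(ii)} For any weights and any $r\ge2$, there is a chaos $\tilde A(\tilde X)$ satisfying \eqref{ass}, with the same norms $S_{I,\J}$ as $A$, such that $\|\tilde A(\tilde X)\|_r\ge\frac12\|A(\Pi)\|_r$.
\end{lemma}

\begin{proof}
(i) Since $\Pi_s(i)$ is integer valued, $\E X_s(i)^m\le p_s(i)=\E\Pi_s(i)^2\le\E\Pi_s(i)^m$ for even $m\ge2$. Symmetrize with independent signs and expand the $r$-th power. This gives $\|\ip b{X_s}\|_r\le2\|\ip b{\Pi_s}\|_r$. Now use domination.

(ii) Split each index into $n$ copies of weight $p_s(i)/n$, and repeat the coefficients. Averaging test functions over the copies shows that the $S_{I,\J}$ do not change. For large $n$, give each copy an independent variable equal to $\pm1$ with probability $p_s(i)/2n$ each, and to $0$ otherwise. As $n\to\infty$, the resulting chaos converges in law to $A(\Pi)$. Apply Fatou's lemma.
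\end{proof}

\subsection*{Part (a)}
We first compare the two bounds. The terms of \eqref{psi} with $I\ne[d]$ are at most $T_{I,\J}$. For $I=[d]$, the choices $K=\emptyset$ and $K=\{s_1\}$ give $\rho_j\ge\lambda^{1/2}$. So each factor in the denominator is at least $\ell(\lambda)/2$, which proves the second assertion.

If $\ell(\lambda)>\sqrt r$, then $T_{I,\J}\le\lambda^{-1/2}T_{[d]}$ for $I\ne[d]$. In this case \eqref{old} already gives $\|A(X)\|_r\lesssim T_{[d]}/\Lambda^d\le\Psi_r(A)$. It therefore suffices to prove, for every $A$, the bound with $\sqrt r$ in place of $\Lambda$. Rounding $r$ up to an even integer multiplies the numerators by at most $2^d$ and does not decrease the denominators. So assume $r$ is even. By Lemma~\ref{extremal}(i), we only need to bound the right side of \eqref{key}.

Fix $U$, $i_U$, and a term in the supremum defining $W(A_{i_U})$. Let $V$ be the set of modes with type P plantings, and let $(k_s,E_s,\epsilon_s)$ be their data. Let $\J$ consist of the other blocks, with unit functions $f_B$, and put $I=U\cup V$. For $s\in V$ put
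\[
L_s=r/k_s\ge1,\qquad f_s=\epsilon_s1_{E_s}/p_s(E_s).
\]
Since $p_s(E_s)\ge(r/L_s)e^{-L_s}\ge re^{-2L_s}$, we have $|f_s|_1=1$ and $|f_s|_2\le r^{-1/2}e^{L_s}$. The contribution of this term to \eqref{key} is at most a constant times
\begin{equation}\label{term}
\frac{\tau}{r^{|U|/2}\prod_{s\in V}L_s},\qquad
\tau=r^{|I|+|\J|/2}\Big|\int a_i\prod_{s\in V}f_s\prod_{B\in\J}f_B\,dp_{U^c}\Big| .
\end{equation}
For $K\subseteq V$, use the $L_2$ bound on $f_s$ for $s\in K$ and the $L_1$ bound for $s\in V\setminus K$. Since $T^K_{I,\J}=r^{|I|+|\J|/2-|K|/2}S^K_{I,\J}$, this gives
\begin{equation}\label{tau}
\tau\le T^K_{I,\J}\exp\Big(\sum_{s\in K}L_s\Big).
\end{equation}
We may assume $\tau>0$. By the case $K=\emptyset$, we have $\tau=e^{-z}T_{I,\J}$ with $z\ge0$. Order $I$ by listing $V$ first, in increasing order of $L_s$, and then $U$. For $s_j\in V$, \eqref{tau} gives $\log\rho_j\le z+dL_{s_j}$. Hence $\ell(\rho_j)\le(1+d+z)L_{s_j}$. So the quotient in \eqref{term} is at most
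\[
e^{-z}(1+d+z)^d\,\frac{T_{I,\J}}{\prod_j\min\{\ell(\rho_j),\sqrt r\}} .
\]
The prefactor is bounded in terms of $d$. This proves (a).

\subsection*{Part (b)}
We use products of Poisson variables and nearly Gaussian chaoses. Examples of this kind appear in \cite{GLZ,Ad}.

Fix the maximizing $I$, $\J$ and ordering in the hypothesis, and write $S=S_{I,\J}(A)$. Give the mode $s_j\in I$ a single index, of weight $\mu_j=r/\rho_j^2$. Give each other mode $n$ indices of weight $n$. For $B\in\J$, let $h_B$ equal $n^{-(|B|+1)/2}$ when all its indices agree, and $0$ otherwise. Put
\[
A^*=S\bigotimes_{B\in\J}h_B .
\]
We have $|h_B|_2=1$. A slice of $h_B$ with at least one fixed index has $L_2$ norm at most $1/n$. Every flattening of $h_B$ into two nonempty groups of modes has weighted operator norm $n^{-1/2}$.

We claim that $S_{I',\J'}(A^*)\le S_{I',\J'}(A)$ for all $(I',\J')$ when $n$ is large. There are three cases.

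If $I'\not\subseteq I$, then $S_{I',\J'}(A^*)\to0$ as $n\to\infty$, by the bound on slices.

If $I'\subseteq I$ and $\J'$ splits some $B\in\J$, coarsen $\J'$ to two blocks that still split $B$. Operator norms multiply under tensor products, so again $S_{I',\J'}(A^*)\to0$.

Otherwise $I'=I\setminus K$, and $\J'$ is a coarsening of $\J\cup\{\{s\}:s\in K\}$. The definition of $\rho_j$, applied to the last element of $K$ when $K\ne\emptyset$, gives
\[
\prod_{s_j\in K}\rho_j\ge T_{I,\J}/T^K_{I,\J}=r^{|K|/2}S/S^K_{I,\J}(A).
\]
Hence
\[
S_{I',\J'}(A^*)\le S\prod_{s_j\in K}\sqrt{\mu_j}\le S^K_{I,\J}(A)\le S_{I',\J'}(A).
\]
This proves the claim.

Take $q_j=\min\{r,2\ell(\rho_j)\}$. Since $\log\rho_j\le r$, we have $\rho_j^{-2/q_j}\ge e^{-2}$. Theorem~\ref{thmB}, with $f_B=h_B$, gives
\[
\|A^*(\Pi)\|_r\gtrsim Sr^{|\J|/2}\prod_j\omega_r(q_j)\mu_j^{1/q_j}
=Sr^{|\J|/2}\prod_j\frac r{q_j}\rho_j^{-2/q_j}
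\gtrsim\frac{T_{I,\J}}{\prod_j\ell(\rho_j)} .
\]
Since $\ell(\rho_j)\le2\Lambda$, the last expression is $\gtrsim\Psi_r(A)$. Apply Lemma~\ref{extremal}(ii) to $A^*$. \qed

\section{Proof of Theorem \ref{thmC}}

Call the two suprema in the theorem $\mathcal A$ and $\mathcal B$. Both are symmetric in the two modes. Call $(u,v,q,g)$ \emph{admissible} if $2\le u\le\min(v,q)$, $vq\le ru$, and $g\ge0$ is a function on the first mode with
\[
|g|_{\alpha'}\le(r/v)^{1/\alpha'},\qquad\text{where }\alpha=v/u .
\]
These conditions imply $v,q\le r$. The coefficient in $\mathcal B$ equals $v^{-1/v}\omega_r(q)\omega_q(u)(r/v)^{1/u-1/v}$, and $1/u-1/v=1/(u\alpha')$. Duality in the second mode therefore gives
\begin{equation}\label{B}
\mathcal B\asymp\sup_{\text{admissible}}\ \omega_r(q)\,\omega_q(u)\,\Big|\,|A(\cdot,y)|_{u,gp_1}\Big|_{q,p_2}.
\end{equation}

\subsection*{Upper bound}
We use two admissible choices.

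\begin{enumerate}
\item For $2\le u\le q\le r$, take $v=u$ and $g=1$.
\item For a type P planting and $\max(2,q/k)\le u\le q\le r$, take $v=\max(u,r/k)$ and define $g$ by $gp_1=e^{-u}k\pi$.
\end{enumerate}
To check the second, note that $vq\le ru$. The density of $k\pi$ with respect to $p_1$ has $L_1$ norm $k$ and is bounded by $e^v$. Its $L_{\alpha'}$ norm is thus at most $e^uk^{1/\alpha'}$. Finally, either $k=r/v$ or $1/\alpha'=0$.

Apply Lemma~\ref{lin} conditionally on $\Pi_2$:
\[
\|A(\Pi)\|_r\lesssim\Big\|\sup_t|A(t,\Pi_2)|\Big\|_r+\big|[A(x,\cdot)]_2\big|_{r,p_1}.
\]
By \eqref{poi} and the grid argument, the last term is $\lesssim\sup_u\omega_r(u)\big|\,|A(x,\cdot)|_u\big|_{r,p_1}$. This is $\lesssim\mathcal B$, by choice (1) with $q=r$ and the modes exchanged.

Apply Lemma~\ref{pac} to each type of planting, and then \eqref{poi} and \eqref{exch}. The first term is at most a constant times the supremum over plantings of
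\[
[A(t,\cdot)]_2+\sup_{2\le q\le r}\omega_r(q)H_q ,
\]
with $H_q$ as in \eqref{Hq}. Every mean $t$ has the form $\omega_r(v)fp_1$ with $v\in[2,r]$ and $|f|_{v'}\lesssim1$. So $[A(t,\cdot)]_2\lesssim\mathcal A$ by \eqref{poi}. In $H_q$, insert \eqref{nG} or \eqref{nP}, and use the grid to move the supremum over $u$ outside the $L_q(p_2)$ norm. Type G noise and $\eta'$ give terms of \eqref{B} with choice (1). The noise $\eta''$ gives terms with choice (2), up to a factor $e$. Hence $\|A(\Pi)\|_r\lesssim\mathcal A+\mathcal B$.

\subsection*{Lower bound}
By Theorem~\ref{thmB}, $\mathcal A\le\M_r(A)\lesssim\|A(\Pi)\|_r$. Fix an admissible $(u,v,q,g)$, and put $\tilde g=g\vee1$. Let $\tilde\Pi$ be the Poisson vector with weights $\tilde gp_1$. Let $h$ be the likelihood ratio of its counts with respect to those of $\Pi_1$. Put $\beta=r/q$. The condition $vq\le ru$ says exactly that $\alpha\le\beta$.

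We claim that $\|h\|_{\beta'}\le e^q$. If $\alpha=1$, then $g\le1$ and $h=1$. If $\alpha>1$, the Poisson generating function gives
\[
\E h^{\alpha'}=\exp\int\big(\tilde g^{\alpha'}-1-\alpha'(\tilde g-1)\big)\,dp_1\le\exp\int g^{\alpha'}dp_1\le e^{r/v}.
\]
Since $\|h\|_1=1$, interpolation yields $\|h\|_{\beta'}\le\|h\|_{\alpha'}^{\alpha/\beta}\le e^{r\alpha/(v\beta)}=e^{q/u}\le e^q$.

Let $Q(w)=|A(w,\cdot)|_{q,p_2}$. By H\"older's inequality,
\[
\E Q(\tilde\Pi)^q=\E\big[hQ(\Pi_1)^q\big]\le e^q\|Q(\Pi_1)\|_r^q .
\]
Apply \eqref{poi} twice: to $\tilde\Pi$ at moment $q$, and to $\Pi_2$ at moment $r$. This gives
\[
\omega_r(q)\omega_q(u)\Big|\,|A(\cdot,y)|_{u,gp_1}\Big|_{q,p_2}
\lesssim\omega_r(q)\|Q(\tilde\Pi)\|_q
\lesssim\omega_r(q)\|Q(\Pi_1)\|_r\lesssim\|A(\Pi)\|_r .
\]
By \eqref{B}, $\mathcal B\lesssim\|A(\Pi)\|_r$. \qed

\section{The threshold $\sqrt r$ is sharp}\label{sec:thr}

Fix a small $\varepsilon>0$ and let $r$ be large. Take $d=2$, $n=\lceil re^{\sqrt r/\varepsilon}\rceil$ and $A=w^{-1/2}\mathrm{Id}_n$. Give the first mode weights $p=\varepsilon^2r/n$ and the second mode weights $w$, where $w\ge r$ is very large. Then $\sqrt r/\varepsilon\le\log(1/p)\le2\sqrt r/\varepsilon$. Theorem~\ref{thmC}, with $u=q=2$ and $v=2\ell(1/\varepsilon)$, gives
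\[
\|A(\Pi)\|_r\gtrsim\frac r{\sqrt v}\Big(\frac{np}r\Big)^{1/v}\gtrsim\frac r{\sqrt{\ell(1/\varepsilon)}} .
\]
By Lemma~\ref{extremal}(ii), a chaos satisfying \eqref{ass} with the same norms obeys the same lower bound.

The Frobenius, operator and row scales are $\varepsilon r$, $r\sqrt p$ and $r^{3/2}$. The other two scales tend to $0$ as $w\to\infty$, so $\lambda=1$. With $\sqrt r/\varepsilon$ in place of $\Lambda$, the quantity \eqref{psi} would therefore be $O(\varepsilon r)$.

Also $\|A\|_{v,q}=p^{1/v}w^{1/q-1/2}$ for all $v,q\in[2,r]$. We have $\omega_r(v)p^{1/v}\le r/\log(1/p)\le\varepsilon\sqrt r$ and $\omega_r(q)w^{1/q-1/2}\le\sqrt r$. Hence $\M_r(A)=O(\varepsilon r)$.

Since $\varepsilon\sqrt{\ell(1/\varepsilon)}\to0$ as $\varepsilon\to0$, the function $\sqrt r$ cannot be replaced by one of larger order, either in the definition of $\Lambda$ or in the last assertion of Theorem~\ref{thmB}.

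\end{document}
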